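\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hb}{\widehat b}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\he}{\widehat e}
\DeclareMathOperator{\RSS}{RSS}
\DeclareMathOperator{\kl}{kl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Robustness of OLS to sample removals beyond sub-Gaussian data:\\ Sharp rates and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

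\begin{document}
\maketitle

\begin{abstract}
How far can ordinary least squares (OLS) move when an adversary deletes $k$ of $n$ i.i.d.\ samples in dimension $p$? Azar, Feldman and Nadler bounded this change for sub-Gaussian data with $k/n$ and $p/n$ below a small constant, and conjectured that their bound is optimal up to logarithmic factors. We obtain the following results.
(1) OLS is robust to any $k\ll n$ removals under uniform integrability of second moments, even when $p$ is proportional to $n$.
(2) For covariates with $q$ moments and a response with $s$ moments, we find the worst-case change up to constants, for all $q,s\ge2$ and including sub-Gaussian tails. In particular, the conjecture holds with no logarithmic loss. For covariates with bounded marginal densities, the bounds hold whenever $k+p\le(1-\delta)n$.
(3) In the Gaussian linear model, OLS is robust if and only if $nk\log(en/k)\ll(n-p)^2$.
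The main tool is an inequality that controls the worst deletion of $k$ samples, for any statistic, by the effect of inserting one independent sample.
\end{abstract}

\section{Introduction}

An empirical finding is hard to rely on if it disappears once a few observations are left out. \citet{BGM} found that this happens in several published econometric studies. Methods for \emph{robustness auditing} now estimate or certify the largest change in a fitted model that can be caused by deleting $k$ of its $n$ samples \citep{RH24,KK26}. To interpret an audit one needs a benchmark: how large should this change be when the samples are i.i.d.\ and uncorrupted?

For OLS with $p$ covariates, \citet{AFN} provided such a benchmark. Suppose that the covariates and the response are sub-Gaussian, and that $k/n$ and $p/n$ are below a small constant. Their main result (Theorems 3.1 and 3.2 there) bounds the change in the coefficient vector by a multiple of
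\begin{equation}\label{eq:afn}
\frac kn\log\frac{en}{k}+\frac1n\sqrt{kp\log\frac{en}{k}} .
\end{equation}
They conjectured that \eqref{eq:afn} is optimal up to logarithmic factors. The proof takes a union bound over $\binom nk$ subsets and needs exponential tails. It therefore does not apply to heavy-tailed data, to which they attribute the sensitivity of the Cash Transfers study. This leaves two questions. Under which tails, and for which $k$ and $p$, is OLS robust? And what is the exact order of the change?

\paragraph{Contributions.}
We first show that robustness does not require light tails. Theorem~\ref{thm:ui} proves that the change tends to zero for every $k=o(n)$ if the squared response and the squared marginals of the covariates are uniformly integrable. The linear model may be misspecified and $p$ may be proportional to $n$. Bounded second moments alone do not suffice.

Next, Theorems~\ref{thm:main} and~\ref{thm:lower} give upper and lower bounds that match up to constants, for every pair of moment conditions on the covariates and the response. Table~\ref{tab:rates} lists the rates. The lower bound in its first row is attained in the standard Gaussian linear model, which settles the optimality conjecture. The upper bounds hold in an explicit range of $(k/n,p/n)$. For covariates with bounded marginal densities this is any range $k+p\le(1-\delta)n$, while OLS on $n-k$ samples is undefined once $k+p>n$.

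Finally, Theorem~\ref{thm:gauss} treats the Gaussian linear model with no restriction on $p/n$, and gives a necessary and sufficient condition for robustness.

Our replacement for the union bound is Lemma~\ref{lem:del}. We charge a price for each deleted sample and make the samples available for deletion one at a time. Among the deletion sets that contain sample $i$, the best one does not depend on the value of that sample. The worst-case change is thus bounded by a sum of $n$ terms, each involving a single independent observation.

\paragraph{Related work.}
\citet{RH24} analyze an efficiently computable certificate for a fixed direction under light tails. \citet{RH25} bound the error of influence-function and Newton approximations to data removal. \citet{KK25} study extreme-value laws for the influence of a set on one coefficient, including under heavy tails, and \citet{Cui} derives the distribution of leave-one-out influences in proportional dimension. For the sample mean, stability to deletions under moment conditions is known as resilience \citep{SCV}. We are not aware of earlier sharp rates for OLS under deletions with finitely many moments and growing dimension.

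Several ideas in the proofs come from elsewhere. For a sum, Lemma~\ref{lem:del} reduces to the threshold formula of \citet{RU}. Lemma~\ref{lem:order}(i) uses Gaussian smoothing in the PAC-Bayesian manner of \citet{CG17} and \citet{OR}. Lemma~\ref{lem:design} bounds the least singular value of all large row submatrices. For one matrix, such bounds under small-ball conditions are due to \citet{KM} and \citet{Mourtada}, and for all row submatrices of a Gaussian matrix to \citet{Wang}. Our proof uses the determinant potential of online regression \citep{AW}, and its combinatorial factor has the same form as in the sampling-and-discarding bound of \citet{CaGa}.

Some questions remain open. We do not track constants, our lower bounds hold with constant probability, and for general designs we show that the range of $(k/n,p/n)$ is optimal only in the limiting cases of Remark~\ref{rem:range}.

\begin{table}[t]
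\caption{Worst-case order of the change in OLS under $k$ removals, for covariates with $q$ moments and a response with $s$ moments ($\infty$ means sub-Gaussian). Here $\alpha=k/n$, $\gamma=p/n$, $r=\min\{q,s\}$ and $\theta=1/q+1/r$.}
\label{tab:rates}
\centering
\begin{tabular}{lll}
\toprule
Tails & Regime & Order\\
\midrule
$q=s=\infty$ & all & $\alpha\log(e/\alpha)+\sqrt{\gamma\alpha\log(e/\alpha)}$\\
$q=\infty$, $s<\infty$ & all & $\alpha^{1-1/s}\sqrt{\log(e/\alpha)}+\sqrt\gamma\,\alpha^{1/2-1/s}$\\
$q<\infty$ & $\alpha\le\gamma^{q/2}$ & $\alpha^{1/2-1/r}$\\
$q<\infty$, $\theta\le1/2$ & $\alpha>\gamma^{q/2}$ & $\alpha^{1-\theta}+\sqrt\gamma\,\alpha^{1/2-\theta}$\\
$q<\infty$, $\theta>1/2$ & $\alpha>\gamma^{q/2}$ & $\alpha^{1-\theta}+\sqrt\gamma\,\max\{\gamma^{q/2},1/n\}^{1/2-\theta}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Setting}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be i.i.d.\ copies of $(x,y)\in\R^p\times\R$. Assume that $\Sigma\coloneqq\E xx^\top$ is positive definite and $\E y^2<\infty$, and put $z\coloneqq\Sigma^{-1/2}x$. We do not assume that $x$ is centered or that $\E[y\mid x]$ is linear. Write $\hbeta_S$ for the OLS estimator fitted to the samples in $S\subseteq[n]$, and $\hbeta\coloneqq\hbeta_{[n]}$. For $k\ge1$ with $k+p\le n$, we study
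\[
D_k\coloneqq\max_{|S|\ge n-k}\big\|\Sigma^{1/2}(\hbeta-\hbeta_S)\big\|,
\qquad
\Delta_k(v)\coloneqq\max_{|S|\ge n-k}\big|\ip{\hbeta-\hbeta_S}{v}\big| .
\]
Both are set to $\infty$ if one of these subsamples has a rank-deficient design. The Euclidean change bounded by \citet{AFN} is at most $\|\Sigma^{-1/2}\|D_k$.

We consider three models, of increasing specificity.

\begin{model}\label{mod:1}
For some $\tau>0$ and $\kappa\in(0,1)$, every unit vector $v$ satisfies $\P(|\ip zv|\ge\tau)\ge\kappa$.
\end{model}

\begin{model}\label{mod:2}
Model~\ref{mod:1} holds, and for some $q,s\in[2,\infty]$,
\[
\sup_{\|v\|=1}\|\ip zv\|_{(q)}\le L,\qquad \|y\|_{(s)}\le\sigma .
\]
Here $\|V\|_{(q)}$ is the $L_q$ norm $\|V\|_q$ if $q<\infty$, and $\|V\|_{(\infty)}\coloneqq\inf\{u>0:\E e^{V^2/u^2}\le e\}$ is the sub-Gaussian norm.
\end{model}

\begin{model}\label{mod:3}
$x\sim\mathcal N(0,\Sigma)$ and $y=\beta^\top x+\eps$, where $\eps\sim\mathcal N(0,1)$ is independent of $x$.
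\end{model}

Replacing $y$ by $y-b^\top x$ changes neither $D_k$ nor $\Delta_k(v)$. Hence any condition on $y$ may be checked for $y-b^\top x$ instead, with any fixed $b$.

The parameter $\kappa$ determines how large $k/n$ and $p/n$ may be. We call a pair $(\alpha_0,\gamma_0)$ of positive numbers \emph{admissible} if $u\coloneqq\alpha_0+\gamma_0<\kappa$ and
\begin{equation}\label{eq:adm}
\alpha_0\log\frac u{\alpha_0}+\gamma_0\log\frac u{\gamma_0}<\kl(u,\kappa)\coloneqq u\log\frac u\kappa+(1-u)\log\frac{1-u}{1-\kappa}.
\end{equation}

\begin{remark}\label{rem:range}
The left side of \eqref{eq:adm} is at most $u\log2$ and tends to zero with either coordinate. The right side is at least $u\log(u/\kappa)+\kappa-u$ and tends to infinity as $\kappa\to1$. So the following pairs are admissible:
\begin{enumerate}[label=(\alph*),nosep]
\item any pair with $\alpha_0+\gamma_0\le\kappa/3$;
\item any $\gamma_0<\kappa$ together with a small enough $\alpha_0$, and vice versa;
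\item any pair with $\alpha_0+\gamma_0<1$, once $\kappa$ is close enough to $1$.
\end{enumerate}
Case (c) applies when the marginals $\ip zv$ have uniformly bounded densities. Cases (b) and (c) are optimal. Indeed, if $x$ is Gaussian with probability $\kappa'>\kappa$ and zero otherwise, then Model~\ref{mod:1} holds for small $\tau$, but $D_k=\infty$ with probability tending to one when $(k+p)/n$ has a limit above $\kappa'$.
\end{remark}

\begin{remark}
By the Paley--Zygmund inequality, Model~\ref{mod:1} follows, for some $\tau$ and $\kappa$, from the moment bound on $z$ with any $q>2$, or from uniform integrability of $\ip zv^2$. For sub-Gaussian $z$ one may take $\tau=1/2$ and $\kappa=c/L^4$. The range of \citet{AFN} is then covered by case (a).
\end{remark}

\paragraph{Definitions and Notations.}
We write $\alpha\coloneqq k/n$, $\gamma\coloneqq p/n$, $K\coloneqq k\log(en/k)$ and $r\coloneqq\min\{q,s\}$. For $t\in(0,1]$ and finite $q$, let
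\begin{align*}
a_q(t)&\coloneqq t^{-1/q}, & \Lambda_q(t)&\coloneqq\min\big\{1,\sqrt{\gamma+t}\;t^{-1/q}\big\},\\
a_\infty(t)&\coloneqq\sqrt{\log(e/t)}, & \Lambda_\infty(t)&\coloneqq\sqrt{\gamma+t\log(e/t)} .
\end{align*}
Our rate is
\begin{equation}\label{eq:R}
R\coloneqq\max_{t\in\{1/n,2/n,\dots,k/n\}}\sqrt t\;a_r(t)\,\Lambda_q(t).
\end{equation}
One may think of $a_r(t)$ as the size of the residuals in the most extreme fraction $t$ of the sample, and of $\Lambda_q(t)^2$ as the joint leverage of that fraction. Table~\ref{tab:rates} evaluates $R$ up to constants. For finite $q$ this uses that $\Lambda_q(t)=1$ for $t\le\gamma^{q/2}$ and $\Lambda_q(t)\asymp(\sqrt\gamma+\sqrt t)\,t^{-1/q}$ otherwise. The norm of a matrix is its spectral norm, and $u_+\coloneqq\max\{u,0\}$.

\section{Theoretical Results}

Section~\ref{sec:general} concerns Models~\ref{mod:1} and~\ref{mod:2}, and Section~\ref{sec:gauss} concerns Model~\ref{mod:3}. Constants $C,c>0$ never depend on $n$, $p$, $k$, $\sigma$ or $\Sigma$. The proofs are in the appendices.

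\subsection{Robustness Guarantees for Models \ref{mod:1} and \ref{mod:2}}\label{sec:general}

In the first result, the distribution, the dimension and the number of removals may all depend on $n$.

\begin{theorem}\label{thm:ui}
Suppose that Model~\ref{mod:1} holds with fixed $\tau$ and $\kappa$, and that the variables $y^2$ and $\ip zv^2$ are uniformly integrable over all $n$ and all unit vectors $v$. If $\limsup p/n<\kappa$ and $k/n\to0$, then $D_k\to0$ in probability.
\end{theorem}

For example, a bounded moment of any order greater than $2$ suffices. Our main result gives the rate.

\begin{theorem}\label{thm:main}
Suppose that Model~\ref{mod:2} holds, that $(\alpha_0,\gamma_0)$ is admissible, and that $k\le\alpha_0n$ and $p\le\gamma_0n$. There is an event $\cE$ with $\P(\cE)\ge1-Ce^{-cn}$ such that, for every $v\in\R^p$,
\begin{align}
\E[D_k\ind_\cE]&\le C\sigma R,\label{eq:main}\\
\E[\Delta_k(v)\ind_\cE]&\le C\sigma\|\Sigma^{-1/2}v\|\,\alpha\,a_q(\alpha)\,a_r(\alpha).\label{eq:dir}
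\end{align}
If $q=s=\infty$, then also, for every $u>0$, with probability at least $1-2e^{-u}-Ce^{-cn}$,
\begin{equation}\label{eq:tail}
D_k\le\frac{C\sigma}{n}\sqrt{(K+u)(K+p+u)} .
\end{equation}
The constants depend only on $q,s,L,\tau,\kappa,\alpha_0,\gamma_0$.
\end{theorem}

By Markov's inequality, \eqref{eq:main} gives $\P(D_k>u\sigma R)\le C/u+Ce^{-cn}$. Inequality \eqref{eq:tail} with $u=Kt^2$ is the bound of \citet{AFN}, extended to the whole admissible range, although without their explicit dependence on $L$. Inequality \eqref{eq:dir} is free of the dimension. Its sub-Gaussian case is stated in their Remark 3.4.

The rate $R$ cannot be improved for any choice of the parameters.

\begin{theorem}\label{thm:lower}
For all $q,s\in[2,\infty]$ there are $L,\sigma,c>0$ with the following property. For all $n,p,k\ge1$ with $k+p\le n$, there is a distribution that satisfies Model~\ref{mod:2} for every $\kappa\in(0,1)$, with $\tau=1-\kappa$, and for which
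\[
\P(D_k\ge cR)\ge c .
\]
When $q=s=\infty$, this lower bound holds under Model~\ref{mod:3}.
\end{theorem}

For $q=s=\infty$, the rate $R$ has the order of \eqref{eq:afn}. Hence that bound is optimal up to a constant factor. For $p=1$ we have $R\asymp\alpha\,a_q(\alpha)a_r(\alpha)$, so \eqref{eq:dir} is the best possible dimension-free bound.

\begin{remark}
We have $R\asymp1$ if $q=2$, and also if $s=2$ and $p\asymp n$. Thus uniform integrability in Theorem~\ref{thm:ui} cannot be weakened to bounded second moments, either for the covariates or for the response.
\end{remark}

\begin{remark}
Table~\ref{tab:rates} also shows how many samples can be removed before the change exceeds the usual estimation rate $\sqrt{p/n}$. For sub-Gaussian data, $R\lesssim\sqrt{p/n}$ exactly when $k\lesssim\sqrt{np}/\log(en/p)$. With four moments, $q=s=4$, this happens exactly when $k\lesssim p$.
\end{remark}

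\subsection{Results for Model \ref{mod:3}}\label{sec:gauss}

The constants in Theorem~\ref{thm:main} deteriorate as $p/n\to1$. For Gaussian data we can follow this transition.

\begin{theorem}\label{thm:gauss}
Suppose that Model~\ref{mod:3} holds and $k+p\le n$, and put
\[
R_G\coloneqq\frac{\sqrt{K(K+p)}}{n-p+K}.
\]
There are absolute constants such that $\P(D_k\ge cR_G)\ge c$, and such that $\P(D_k\le CR_G)\ge1-Ce^{-cK}$ whenever $K\le c(n-p)$. Consequently, along any sequence with $n\to\infty$,
\[
D_k\to0\ \text{ in probability}\quad\Longleftrightarrow\quad\frac{nk\log(en/k)}{(n-p)^2}\to0 .
\]
\end{theorem}

In particular, OLS is robust to a single removal if and only if $n-p\gg\sqrt{n\log n}$.

\begin{remark}
\citet[Section 3.2]{AFN} make a second conjecture. In the case $p=1$, $\Sigma=1$ and $k/n\to\alpha\in(0,1/2)$, it asserts that $\max_{|S|=n-k}(\hbeta-\hbeta_S)$ converges to $\E[V\ind\{V>\zeta\}]/(1-\alpha)$, where $V=\eps x$ and $\P(V>\zeta)=\alpha$. This is false under Model~\ref{mod:3}. If we remove the $k$ largest values of $\eps_ix_i$, the law of large numbers gives
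\[
\hbeta-\hbeta_S\to\frac{\E[V\ind\{V>\zeta\}]}{\E[x^2\ind\{V\le\zeta\}]}.
\]
Since $\zeta>0$, the probability $\P(V\le\zeta\mid x)$ is strictly decreasing in $x^2$. It is therefore negatively correlated with $x^2$, and the denominator is strictly smaller than $1-\alpha$.
\end{remark}

\appendix

\section{Proof of Theorems \ref{thm:ui} and \ref{thm:main}}

We work in whitened coordinates. Let $Z$ have rows $z_i$, let $Y\coloneqq(y_1,\dots,y_n)^\top$, and use subscripts to select rows. Put
\[
G_S\coloneqq Z_S^\top Z_S,\qquad \RSS(S)\coloneqq\min_b\|Y_S-Z_Sb\|^2,\qquad W_j\coloneqq\max_{|S|\ge n-j}\big(\RSS([n])-\RSS(S)\big).
\]
Let $\hb_S$ be the minimizer of least norm, so that $\hb_S=\Sigma^{1/2}\hbeta_S$ when $G_S$ is invertible. Write $\hb\coloneqq\hb_{[n]}$ and $\he\coloneqq Y-Z\hb$. Let $A_j$ be the supremum over unit vectors $v$ of the $j$th largest of $|\ip{z_1}v|,\dots,|\ip{z_n}v|$, with $A_j\coloneqq0$ for $j>n$. Let $N_k\coloneqq\max_{|T|\le k}\|Z_T\|$. Finally, for $\lambda>0$, define
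\[
\cE\coloneqq\{G_S\succeq\lambda nI_p\ \text{ for all }|S|\ge n-k\}.
\]

\subsection{Auxiliary Lemmas}

The following four lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:del}
For each $S\subseteq[n]$, let $\phi(S)$ be a real function of the samples in $S$. Fix $k\ge1$ and $M\ge0$. There are random sets $S_i\subseteq[n]\setminus\{i\}$ with $|S_i|\ge n-k$, where $S_i$ is a function of the samples other than the $i$th, such that
\[
\max_{|S|\ge n-k}\phi(S)-\phi([n])\le kM+\sum_{i=1}^n\big(\phi(S_i)-\phi(S_i\cup\{i\})-M\big)_+ .
\]
\end{lemma}

\begin{lemma}\label{lem:design}
Suppose that Model~\ref{mod:1} holds, $(\alpha_0,\gamma_0)$ is admissible, $k\le\alpha_0n$ and $p\le\gamma_0n$. There are $\lambda,C,c>0$, depending only on $\tau,\kappa,\alpha_0,\gamma_0$, such that $\P(\cE)\ge1-Ce^{-cn}$.
\end{lemma}

\begin{lemma}\label{lem:det}
On $\cE$, for every integer $0\le m\le k$, with $B_m\coloneqq\sum_{j>m}A_j^2$,
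\begin{align}
D_k&\le\min\bigg\{\sqrt{\frac{W_k}{\lambda n}},\ \frac{N_k\sqrt{W_k}}{\lambda n}\bigg\},\label{eq:det1}\\
D_k&\le\sqrt{\frac{W_m}{\lambda n}}\bigg(1+\sqrt{\frac{B_m}{\lambda n}}\bigg)+\frac1{\lambda n}\sum_{j=1}^k\sqrt{\frac{W_j}{j}}\,A_{m+j}.\label{eq:det2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:order}
Suppose that $\|\ip zv\|_{(q)}\le L$ for all unit vectors $v$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $2<q<\infty$, then $\E A_j^2\le C_qL^2(1+p/j)(n/j)^{2/q}$ for all $j\ge1$.
\item If $q=\infty$, then $\P\big(N_k^2>CL^2(K+p+u)\big)\le e^{-u}$ for all $u>0$.
\end{enumerate}
\end{lemma}

We also use two elementary facts. For any $S$ and $i\notin S$,
\begin{equation}\label{eq:rssinc}
\RSS(S\cup\{i\})-\RSS(S)\le\big(y_i-\ip{z_i}{\hb_S}\big)^2,
\end{equation}
as is seen by evaluating the loss at $\hb_S$. If $G_S\succeq\lambda nI_p$, then $\|Z_S\hb_S\|\le\|Y\|$ gives
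\begin{equation}\label{eq:radius}
\|\hb_S\|\le\|Y\|/\sqrt{\lambda n}.
\end{equation}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:ui}]
Choose $\gamma_0$ between $\limsup p/n$ and $\kappa$, and then $\alpha_0$ so that the pair is admissible. Take $\lambda$ from Lemma~\ref{lem:design}. For $\rho>0$, let $\mathcal F\coloneqq\cE\cap\{\|Y\|^2\le\rho^2\lambda n\}$. Then $\limsup\P(\mathcal F^c)\le\sup_n\E y^2/(\rho^2\lambda)$.

Apply Lemma~\ref{lem:del} to $\phi=-\RSS$ and use \eqref{eq:rssinc}. On $\mathcal F$ we have $\|\hb_{S_i}\|\le\rho$ by \eqref{eq:radius}, so we may multiply the $i$th summand by $\ind\{\|\hb_{S_i}\|\le\rho\}$. Since $\hb_{S_i}$ is independent of sample $i$,
\[
\frac1n\E[W_k\ind_{\mathcal F}]\le\alpha M+\sup_{\|b\|\le\rho}\E\big((y-\ip zb)^2-M\big)_+ .
\]
The variables $(y-\ip zb)^2$ with $\|b\|\le\rho$ are uniformly integrable. Letting $n\to\infty$ and then $M\to\infty$ shows that the left side tends to zero. By \eqref{eq:det1}, $D_k\ind_{\mathcal F}\to0$ in probability. Now let $\rho\to\infty$.
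\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda$ from Lemma~\ref{lem:design}. The vector $b^*\coloneqq\E[yz]$ has norm at most $\|y\|_2\le\sigma$, so $\|y-\ip z{b^*}\|_{(r)}\le C\sigma$. After replacing $y$ by $y-\ip z{b^*}$ and rescaling, we may assume that $\E[yz]=0$ and $\|y\|_{(r)}\le1$, and drop $\sigma$ from the bounds.

\medskip\noindent\emph{Step 1: the residual of an independent sample.}
Fix $t\in[1/n,1]$. Let $\ell_q\coloneqq q$ for finite $q$, and $\ell_\infty\coloneqq2\log(e/t)$. A sub-Gaussian variable satisfies $\|V\|_\ell\le C\sqrt\ell\,\|V\|_{(\infty)}$, and $t^{-1/\ell_\infty}\le\sqrt e$. Hence
\begin{equation}\label{eq:moments}
t^{-1/\ell_r}\|V\|_{\ell_r}\le Ca_r(t)\|V\|_{(q)}\qquad\text{whenever }2\le r\le q\le\infty .
\end{equation}
For $V\ge0$ and $\ell\ge1$, the inequality $(V-M)_+\le V^\ell/M^{\ell-1}$ shows that
\begin{equation}\label{eq:trunc}
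t^{-1/\ell}\|V\|_\ell\le M\quad\Longrightarrow\quad\E(V-M)_+\le tM .
\end{equation}
Moreover, $(\E\|Y\|^{\ell_r})^{1/\ell_r}\le C\sqrt n$. For finite $r$ this is Minkowski's inequality in $L_{r/2}$. For $r=\infty$ it follows from $\ell_\infty\le2n$ and $\E\|Y\|^{2n}\le n!\,\E e^{\|Y\|^2}\le(en)^n$.

Let $S_i$ be the sets from any application of Lemma~\ref{lem:del}, and put
\[
I_i\coloneqq\ind\{G_{S_i}\succeq\lambda nI_p\},\qquad e_i\coloneqq\big(y_i-\ip{z_i}{\hb_{S_i}}\big)I_i .
\]
The vector $\hb_{S_i}I_i$ is independent of sample $i$, and by \eqref{eq:radius} its length has $L_{\ell_r}$ norm at most $C$. Conditioning on the other samples and using \eqref{eq:moments}, we get
\begin{equation}\label{eq:fresh}
t^{-1/\ell_r}\|e_i\|_{\ell_r}\le C_1a_r(t),
\end{equation}
where $C_1$ does not depend on $\phi$ or $M$.

For $1\le j\le k$, apply Lemma~\ref{lem:del} to $\phi=-\RSS$, with $j$ in place of $k$, $t=j/n$ and $M=C_1^2a_r(t)^2$. On $\cE$ all $I_i$ equal $1$. By \eqref{eq:rssinc}, \eqref{eq:fresh}, and \eqref{eq:trunc} with $V=e_i^2$ and $\ell=\ell_r/2$,
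\begin{equation}\label{eq:W}
\E[W_j\ind_\cE]\le jM+ntM=2C_1^2\,j\,a_r(j/n)^2 .
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{eq:dir}.}
It suffices to treat $\phi(S)=\pm\ip u{\hb_S}$ for a unit vector $u$. By the Sherman--Morrison formula,
\[
\hb_{S\cup\{i\}}-\hb_S=\frac{G_S^{-1}z_i\,(y_i-\ip{z_i}{\hb_S})}{1+z_i^\top G_S^{-1}z_i}.
\]
So on $\cE$ the $i$th increment in Lemma~\ref{lem:del} is at most $V_i\coloneqq|\ip{u_i}{z_i}|\,|e_i|$, where $u_i\coloneqq G_{S_i}^{-1}u$ if $I_i=1$ and $u_i\coloneqq0$ otherwise. The vector $u_i$ is independent of $z_i$ and has length at most $1/(\lambda n)$. Take $t=\alpha$ and $1/\ell=1/\ell_q+1/\ell_r\le1$. H\"older's inequality, \eqref{eq:moments} and \eqref{eq:fresh} give
\[
\alpha^{-1/\ell}\|V_i\|_\ell\le M\coloneqq Ca_q(\alpha)a_r(\alpha)/n .
\]
By \eqref{eq:trunc}, each of the two signs contributes at most $2kM$ in expectation. This proves \eqref{eq:dir}.

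\medskip\noindent\emph{Step 3: sub-Gaussian covariates.}
Let $q=\infty$. Lemma~\ref{lem:order}(ii) gives $\E N_k^2\le Cn\Lambda_\infty(\alpha)^2$. Now \eqref{eq:main} follows from \eqref{eq:det1}, \eqref{eq:W} and the Cauchy--Schwarz inequality.

If also $s=\infty$, we prove \eqref{eq:tail} by a union bound, as in \citet{AFN}. We have $\P(\|Y\|^2>2n)\le e^{-n}$. Outside this event and on $\cE$, all $\|\hb_S\|$ with $|S|\ge n-k$ are at most $\sqrt{2/\lambda}$. Fix $S$ with $|S|=n-k$, and condition on samples in $S$ for which $\|\hb_S\|\le\sqrt{2/\lambda}$. The residuals $y_i-\ip{z_i}{\hb_S}$, $i\notin S$, are then i.i.d.\ with sub-Gaussian norm at most some $C_2$. Their sum of squares bounds $\RSS([n])-\RSS(S)$, and it exceeds $C_2^2(k+K+u)$ with probability at most $e^{-K-u}$. There are at most $e^K$ such sets, and $\RSS$ is monotone in $S$. So $W_k\le C(K+u)$ outside an event of probability $e^{-u}+Ce^{-cn}$. Combine this with \eqref{eq:det1} and Lemma~\ref{lem:order}(ii).

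\medskip\noindent\emph{Step 4: finite $q$.}
If $\Lambda_q(\alpha)=1$, then \eqref{eq:main} follows from \eqref{eq:det1} and \eqref{eq:W}. This covers $q=2$ and $\alpha\le\gamma^{q/2}$. So assume $q>2$ and $\alpha>\gamma^{q/2}$, and let $\theta\coloneqq1/q+1/r<1$. We first treat $\theta\ne1/2$.

Take $m\coloneqq\lfloor n\gamma^{q/2}\rfloor<k$. Then
\begin{equation}\label{eq:sat}
\Lambda_q(j/n)=1\ \text{ for }1\le j\le m,\qquad\sqrt\gamma\,(n/j)^{1/q}\le1\ \text{ for }j>m .
\end{equation}
By Lemma~\ref{lem:order}(i), $\E B_m\le Cn+Cp\,(n/(m+1))^{2/q}\le Cn$. The first term of \eqref{eq:det2} vanishes if $m=0$. Otherwise, by \eqref{eq:W} and the Cauchy--Schwarz inequality, its expectation on $\cE$ is at most $C(m/n)^{1/2-1/r}\le CR$. In the same way, the expectation of the second term on $\cE$ is at most
\[
\frac Cn\sum_{j=1}^k\Big(\frac nj\Big)^{1/r}\Big(\frac n{m+j}\Big)^{1/q}\bigg(1+\sqrt{\frac p{m+j}}\bigg).
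\]
The summand $1$ in the last bracket contributes at most $C\alpha^{1-\theta}\le C\alpha^{1/2-1/r}\Lambda_q(\alpha)\le CR$. For the other summand we split the sum at $m$. By \eqref{eq:sat}, the indices $j\le m$, if there are any, contribute at most
\[
\frac Cn\sqrt{\frac nm}\sum_{j\le m}\Big(\frac nj\Big)^{1/r}\le C\Big(\frac mn\Big)^{1/2-1/r}\le CR .
\]
Because $\theta\ne1/2$, the indices $j>m$ contribute at most
\[
\frac{C\sqrt\gamma}{n}\sum_{m<j\le k}\Big(\frac nj\Big)^{\theta+1/2}\le C\max_{m<j\le k}\sqrt\gamma\,\Big(\frac jn\Big)^{1/2-\theta}\le CR .
\]
The last step uses $\sqrt\gamma\,(n/j)^{1/q}\le\Lambda_q(j/n)$, which holds by \eqref{eq:sat}.

It remains to treat $\theta=1/2$. Here $R\ge c(\sqrt\alpha+\sqrt\gamma)$. The vectors $\xi_i\coloneqq y_iz_i$ are centered, and H\"older's inequality gives $\E\ip{\xi_i}v^2\le L^2$ for unit $v$. On $\cE$,
\[
D_k\le2\max_{|S|\ge n-k}\|\hb_S\|\le\frac2{\lambda n}\bigg(\Big\|\sum_{i=1}^n\xi_i\Big\|+\max_{|T|\le k}\Big\|\sum_{i\in T}\xi_i\Big\|\bigg).
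\]
The first norm has mean at most $L\sqrt{np}$. The maximum is at most $kM+\sup_{\|v\|=1}\sum_i(\ip{\xi_i}v-M)_+$ for any $M>0$. Apply symmetrization and the contraction principle \citep[Chapter 4]{LT} to the $1$-Lipschitz function $u\mapsto(u-M)_+$. This bounds the mean of the maximum by $kM+nL^2/M+CL\sqrt{np}$. The choice $M=L\sqrt{n/k}$ completes the proof.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:del}--\ref{lem:order}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:del}]
For $0\le i\le n$, let
\[
F_i\coloneqq\max\big\{\phi([n]\setminus T)-M|T|:\ T\subseteq[i],\ |T|\le k\big\}.
\]
Then $F_0=\phi([n])$ and $\max_{|S|\ge n-k}\phi(S)\le F_n+kM$. Let $T_i$ maximize the same expression among the sets $T\subseteq[i]$ with $|T|\le k$ that contain $i$, with ties broken in a fixed order. Put $S_i\coloneqq[n]\setminus T_i$. None of the values being compared involves sample $i$, so $S_i$ is a function of the other samples.

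If $F_i>F_{i-1}$, then $F_i=\phi(S_i)-M|T_i|$. The set $T_i\setminus\{i\}$ is allowed in $F_{i-1}$, so $F_{i-1}\ge\phi(S_i\cup\{i\})-M(|T_i|-1)$. In every case, therefore,
\[
F_i-F_{i-1}\le\big(\phi(S_i)-\phi(S_i\cup\{i\})-M\big)_+ .
\]
Sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:design}]
Let $\delta>0$ be small, with $1/\delta$ an integer. Split the coordinates into at most $1/\delta$ blocks of size at most $\lceil\delta p\rceil$. Let $\mathcal U$ be the union of $1/2$-nets of the unit spheres of the blocks, chosen so that $|\mathcal U|\le5^{\delta n+1}/\delta$. Every unit vector $v$ has squared norm at least $\delta$ on some block. Hence $\ip uv^2\ge\delta/4$ for some $u\in\mathcal U$.

Given $u\in\mathcal U$, a \emph{scan} starts with $H=\lambda nI_p$ and visits $i=1,\dots,n$ in order. It calls $i$ a \emph{hit} if
\[
|\ip{z_i}{H^{-1}u}|\ge\tau\|H^{-1}u\|\qquad\text{and}\qquad\|z_i\|^2\le p/\delta .
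\]
At a hit, the scan either \emph{updates} $H$ to $H+z_iz_i^\top$ or \emph{skips}. Put $n_0\coloneqq\lfloor\alpha_0n\rfloor$, $n_1\coloneqq\lceil(\gamma_0+2\delta)n\rceil$ and $\ell\coloneqq n_0+n_1$.

\emph{Scans with prescribed decisions have many hits.}
Fix a word consisting of $n_0$ skips and $n_1$ updates. Consider the scan that follows this word at its first $\ell$ hits and skips afterwards. When $i$ is visited, $H$ depends only on earlier samples. By Model~\ref{mod:1} and Markov's inequality, $i$ is a hit with conditional probability at least $\kappa-\delta$. The Chernoff bound shows that the probability that some $u$ and some word give at most $\ell$ hits is at most
\[
|\mathcal U|\binom{\ell}{n_0}\exp\big(-n\kl(\ell/n,\kappa-\delta)\big),
\]
provided that $\ell/n<\kappa-\delta$. We have $\log\binom\ell{n_0}\le n_0\log(\ell/n_0)+n_1\log(\ell/n_1)$. By \eqref{eq:adm} and continuity, we can fix $\delta$ so that this probability is at most $Ce^{-cn}$. This holds for every $\lambda>0$.

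\emph{If $\cE$ fails, some scan has few hits.}
Suppose that $|S|\ge n-k$ and $v^\top G_Sv<\lambda n$ for a unit vector $v$. Choose $u$ with $\ip uv^2\ge\delta/4$, and run the scan that updates at a hit $i$ exactly when $i\in S$. It skips at most $n_0$ times. We claim that it updates at most $n_1$ times if $\lambda$ is small. Its decisions then form a prefix of one of the words above. The scan for that word coincides with it and has at most $\ell$ hits, which proves the lemma.

To prove the claim, let $\psi\coloneqq u^\top H^{-1}u$, and note that $\psi\le\|H^{-1}u\|$. At an update, write $h_i\coloneqq z_i^\top H^{-1}z_i$. By the Sherman--Morrison formula, $\psi$ decreases by
\[
\frac{\ip{z_i}{H^{-1}u}^2}{1+h_i}\ge\frac{\tau^2\psi^2}{1+h_i},
\]
so $1/\psi$ increases by at least $\tau^2/(1+h_i)$. On the other hand, $H\preceq\lambda nI_p+G_S$ throughout. The Cauchy--Schwarz inequality then gives $\delta/4\le\psi\cdot v^\top Hv\le2\lambda n\psi$. Hence
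\[
\sum_{\text{updates}}\frac1{1+h_i}\le\frac{8\lambda n}{\delta\tau^2}.
\]
With $Q\coloneqq\delta^2\tau^2/(8\lambda)$, at most $\delta n$ updates have $1+h_i\le Q$.

Each update multiplies $\det H$ by $1+h_i$. Since $\operatorname{tr}H\le p\lambda n+pn/\delta$, the determinant grows in total by a factor of at most $(1+1/(\delta\lambda))^p$. So the number of updates with $1+h_i>Q$ is at most
\[
\frac{p\log(1+1/(\delta\lambda))}{\log Q}\le(1+\delta)p,
\]
once $\lambda$ is small enough in terms of $\delta$ and $\tau$. In total there are at most $\delta n+(1+\delta)p\le n_1$ updates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Let $|T|\le k$, $S\coloneqq[n]\setminus T$ and $w\coloneqq\hb-\hb_S$. The normal equations give the classical deletion identities \citep{CW}
\begin{equation}\label{eq:ident}
G_Sw=Z_T^\top\he_T,\qquad\RSS([n])-\RSS(S)=\|\he_T\|^2+w^\top G_Sw .
\end{equation}
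These imply \eqref{eq:det1}. They also show that the $j$th largest $|\he_i|$ is at most $\sqrt{W_j/j}$ for $j\le k$.

Let $T_1$ consist of the $\min\{m,|T|\}$ indices in $T$ with the largest $|\ip{z_i}w|$, and let $T_2\coloneqq T\setminus T_1$. The $j$th largest value of $|\ip{z_i}w|$ over $T_2$ is at most $A_{m+j}\|w\|$. Put $Q\coloneqq w^\top G_Sw=\sum_{i\in T}\he_i\ip{z_i}w$. By the rearrangement inequality,
\[
\sum_{i\in T_2}\he_i\ip{z_i}w\le\|w\|\sum_{j=1}^k\sqrt{W_j/j}\;A_{m+j}.
\]
Next, apply \eqref{eq:ident} to $S'\coloneqq S\cup T_2$ and $w'\coloneqq\hb-\hb_{S'}$. This gives
\[
\sum_{i\in T_1}\he_i\ip{z_i}w=w^\top G_{S'}w'\le\sqrt{W_m\,w^\top G_{S'}w}\le\sqrt{W_m}\,\big(\sqrt Q+\|w\|\sqrt{B_m}\big).
\]
Add the two bounds, use $\|w\|\le\sqrt{Q/(\lambda n)}$, and divide by $\sqrt{Q\lambda n}$ to obtain \eqref{eq:det2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
(i) Let $j\le n$, $\mu_v\coloneqq\mathcal N(v,I_p/j)$ and $\rho^2\coloneqq6(1+p/j)$. For $h>0$, define the random set
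\[
\mathcal A\coloneqq\big\{u\in\R^p:\ \|u\|\le\rho,\ |\ip{z_i}u|>h\text{ for at least }j/4\text{ indices }i\big\}.
\]
Suppose that $A_j>h$. Then there are a unit vector $v$ and $j$ indices with $|\ip{z_i}v|>h$. If $u\sim\mu_v$, each of these indices satisfies $|\ip{z_i}u|>h$ with probability at least $1/2$, by symmetry. So at least $j/4$ of them do with probability at least $1/3$. Also $\mu_v(\|u\|>\rho)\le1/6$, and thus $\mu_v(\mathcal A)\ge1/6$. Since $\int(d\mu_v/d\mu_0)^2\,d\mu_0=e^j$, the Cauchy--Schwarz inequality gives $\mu_0(\mathcal A)\ge e^{-j}/36$.

For a fixed $u$ with $\|u\|\le\rho$, we have $\P(|\ip zu|>h)\le\pi\coloneqq(L\rho/h)^q$. With $l\coloneqq\lceil j/4\rceil$, it follows that $\P(u\in\mathcal A)\le\binom nl\pi^l\le(4en\pi/j)^l$. Fubini's theorem and Markov's inequality yield
\[
\P(A_j>h)\le36\,e^j(4en\pi/j)^l\le36\,(4e^5n\pi/j)^l .
\]
Hence $\P(A_j>h)\le\min\{1,\,144e^5(n/j)(L\rho/h)^q\}$. Integrating against $2h\,dh$ proves (i).

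(ii) For $|T|=k$ and a unit vector $v$, we have $\E\exp(\|Z_Tv\|^2/L^2)\le e^k$. Apply Markov's inequality and a union bound over the at most $e^K$ sets $T$ and a $1/2$-net of the sphere with at most $5^p$ points.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $t=j/n$ attain the maximum in \eqref{eq:R}. In each construction below, every sample is \emph{marked} independently with probability $t/2$, and $U$ is the set of marked samples. We have
\begin{equation}\label{eq:marks}
\P(j/4\le|U|\le j)\ge c .
\end{equation}
This follows from Chebyshev's inequality if $j\ge16$, and from $\P(|U|=j)\ge(2e)^{-j}$ otherwise. Let $g\sim\mathcal N(0,I_p)$, write $x^{(1)}$ for the first coordinate of $x$, and let $X$ have rows $x_i$.

\emph{Case 1: $q<\infty$.}
Let the mark $B\in\{0,1\}$ be independent of $g$, and put $\rho\coloneqq\min\{t^{-1/q},\gamma^{-1/2}\}\ge1$. Set $x\coloneqq g$ if $B=0$, and $x\coloneqq\operatorname{diag}(t^{-1/q},\rho,\dots,\rho)\,g$ if $B=1$. Define
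\[
y\coloneqq Bt^{-1/s}\operatorname{sign}(x^{(1)})\quad\text{if }s<q,\qquad y\coloneqq-(1-B)\,x^{(1)}\quad\text{if }s\ge q .
\]
Then $I_p\preceq\Sigma\preceq\frac32I_p$, and $\E|\ip xv|^q\le2\E|g^{(1)}|^q$ for unit $v$. The norm $\|y\|_{(s)}$ is bounded by a constant. Each unit marginal of $z$ is a mixture of centered Gaussians with variance at least $2/3$, so $\P(|\ip zv|<\tau)\le\tau$. Thus Model~\ref{mod:2} holds as required.

Let $b_0\coloneqq0$ if $s<q$, and $b_0\coloneqq(-1,0,\dots,0)$ otherwise. The residuals $e_i\coloneqq y_i-b_0^\top x_i$ vanish outside $U$. On $U$ they equal $t^{-1/r}\operatorname{sign}(g_i^{(1)})$ or $t^{-1/r}g_i^{(1)}$, respectively. Put $J\coloneqq U$.

\emph{Case 2: $q=\infty$ and $s<\infty$.}
Let $x\coloneqq g$ and $\rho\coloneqq1$. Set $B\coloneqq\ind\{|g^{(1)}|>\zeta\}$, where $\zeta$ is chosen so that $\E B=t/2$. Let $y\coloneqq Bt^{-1/s}\operatorname{sign}(g^{(1)})$. Model~\ref{mod:2} again holds. Put $b_0\coloneqq0$, $e_i\coloneqq y_i$ and $J\coloneqq U$.

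\emph{Case 3: $q=s=\infty$.}
We use Model~\ref{mod:3}, and may take $\Sigma=I_p$ and $\beta=0$. Let $\rho\coloneqq1$ and $B\coloneqq\ind\{\min(|x^{(1)}|,|\eps|)>\zeta\}$, with $\zeta$ again chosen so that $\E B=t/2$. Put $e_i\coloneqq\eps_i$ and $J\coloneqq\{i\in U:\eps_ix_i^{(1)}>0\}$.

In Cases 2 and 3, the Gaussian tail gives $\zeta\ge c\sqrt{\log(e/t)}$. We now treat the three cases together, through the vector $h\coloneqq\sum_{i\in J}e_ix_i$.

\emph{The vector $h$ is long.}
We have $e_ix_i^{(1)}\ge0$ for all $i\in J$. Given the event in \eqref{eq:marks}, with probability at least $1/2$ at least $j/8$ indices of $J$ satisfy both $|e_i|\ge ca_r(t)$ and $|x_i^{(1)}|\ge ca_q(t)$. In Case 1 this holds because $\P(|g^{(1)}|\ge1/2)>1/2$, and in Case 3 because the signs are symmetric. Given the marks, the first coordinates and the $e_i$, the other $p-1$ coordinates of $h$ are independent $\mathcal N(0,\rho^2\sum_Je_i^2)$ variables. Since $a_q(t)\ge\rho$, with probability at least $c$ we have $|U|\le k$ and
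\begin{equation}\label{eq:h}
\|h\|\ge c\,a_r(t)\big(a_q(t)\,j+\rho\sqrt{jp}\,\big)\ge c'nR .
\end{equation}
For finite $q$, the last step uses $\rho\sqrt{t+\gamma}\ge\Lambda_q(t)$.

\emph{From $h$ to $D_k$.}
Suppose that $|U|\le k$, and let $S_0\coloneqq[n]\setminus U$ and $S_1\coloneqq S_0\cup J$. In Cases 1 and 2, almost surely $\hbeta_{S_0}=b_0$ and $\hbeta-\hbeta_{S_0}=(X^\top X)^{-1}h$. In Case 3,
\[
\hbeta_{S_1}-\hbeta_{S_0}=(X_{S_1}^\top X_{S_1})^{-1}\big(h-X_J^\top X_J\hbeta_{S_0}\big).
\]
Negating $\eps_i$ for all $i\in S_0$ preserves the joint law and leaves $X$, $U$, $J$ and $h$ unchanged, while it negates $\hbeta_{S_0}$. So with conditional probability at least $1/2$, the left side has norm at least $\|(X_{S_1}^\top X_{S_1})^{-1}h\|$. In all cases, with probability at least $c$, both \eqref{eq:h} and $2D_k\ge\|h\|/\|X\|^2$ hold.

It remains to check that $\E\|X\|^2\le Cn$. An $m\times p$ standard Gaussian matrix has mean squared norm at most $C(m+p)$, which settles Cases 2 and 3. In Case 1, we bound the first column and the marked and unmarked parts of the other columns separately. This gives $\E\|X\|^2\le Cn+C\rho^2(j+p)\le Cn$. By Markov's inequality, $\|X\|^2\le C'n$ outside an event whose probability is as small as we like. The theorem follows. \qed

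\section{Proof of Theorem \ref{thm:gauss}}

We may take $\Sigma=I_p$ and $\beta=0$, so that $Z$ and $Y$ are independent and standard Gaussian. Put $d\coloneqq n-p$, and note that $k\le K\le n$.

\emph{Upper bound.}
Assume $K\le cd$. If $d\ge n/2$, apply \eqref{eq:tail} with $u=K$, $\kappa=3/4$ and $\gamma_0=1/2$. Now let $d<n/2$. Theorem 1.1 of \citet{RV} states that an $N\times p$ standard Gaussian matrix $\Gamma$ with $N\ge p$ satisfies
\[
\P\Big(\sigma_{\min}(\Gamma)\le\delta\big(\sqrt N-\sqrt{p-1}\big)\Big)\le(C\delta)^{N-p+1}+e^{-cN}\qquad\text{for all }\delta>0 .
\]
Take $N=n-k$, so that $N-p+1\ge d/2$, and let $\delta$ be a small constant. A union bound over at most $e^K$ sets shows that $\cE$ holds with $\lambda=cd^2/n^2$, with probability at least $1-2e^{-cd}$. For a fixed $S$ of size $n-k$, the difference $\RSS([n])-\RSS(S)$ has the $\chi^2_k$ distribution. So $W_k\le CK$ with probability at least $1-e^{-K}$. Now \eqref{eq:det1} gives $D_k\le C\sqrt{Kn}/d\le CR_G$.

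\emph{Lower bound.}
Let $c_0$ be a small constant. If $d+K\ge c_0n$, the claim follows from Theorem~\ref{thm:lower}. So assume $d+K<c_0n$.

Let $\Pi$ be the projection onto the orthogonal complement of the column space of $Z$. It is a uniformly distributed projection of rank $d$. Hence $\he=\Pi Y$ has the law of $\chi_d\,g/\|g\|$, where $g\sim\mathcal N(0,I_n)$ is independent of $\chi_d$. By \eqref{eq:marks} with $j=k$ and the marks of Case 2, the $k$ largest $g_i^2$ have sum at least $cK$ with probability at least $c$. Let $T$ index the $k$ largest $|\he_i|$. Then
\[
\P\big(\|\he_T\|^2\ge cKd/n\big)\ge c_1
\]
for an absolute constant $c_1>0$.

Next, $\Pi$ has the law of $\Gamma(\Gamma^\top\Gamma)^{-1}\Gamma^\top$ for an $n\times d$ standard Gaussian matrix $\Gamma$. We have $\P(\sigma_{\min}(\Gamma)\le\sqrt n-\sqrt d-u)\le e^{-u^2/2}$ \citep[Theorem 6.1]{Wain}. Combine this with Lemma~\ref{lem:order}(ii) for $\Gamma$. If $c_0$ is small, which forces $n$ to be large, then with probability at least $1-c_1/2$ every $k\times k$ principal submatrix of $\Pi$ has norm at most $C(d+K)/n\le1/2$.

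Let $S\coloneqq[n]\setminus T$, $w\coloneqq\hb-\hb_S$ and $f\coloneqq Y-Z\hb_S=\he+Zw$. We have $\he=\Pi f$. Since $Z_S^\top f_S=0$, the projection $\Pi$ fixes the vector that equals $f$ on $S$ and zero on $T$. Therefore $\he_T=\Pi_{TT}f_T$. With probability at least $c_1/2$,
\[
\|Zw\|\ge\|f_T\|-\|\he_T\|\ge\frac{\|\he_T\|}{2\|\Pi_{TT}\|}\ge\frac{c\sqrt{Kdn}}{d+K}.
\]
Both $T$ and $Zw$ are functions of $Y$ and the column space of $Z$. Given these, rotational invariance shows that the restriction of $ZZ^\top$ to the column space has the Wishart law of $Z^\top Z$ in any orthonormal basis. Hence $\|w\|^2=(Zw)^\top(ZZ^\top)^+(Zw)$ is conditionally distributed as $\|Zw\|^2/\chi^2_{d+1}$. It is at least $\|Zw\|^2/(2d+2)$ with conditional probability at least $1/2$. So with probability at least $c_1/4$,
\[
D_k\ge\frac{c\sqrt{Kn}}{d+K}\ge c'R_G .
\]

\emph{The equivalence.}
If $nK/d^2\to0$, then $K/d\to0$ and $R_G\le\sqrt{2nK}/d\to0$. Since $K\ge\log(en)\to\infty$, the upper bound gives $D_k\to0$ in probability. Conversely, if $D_k\to0$ in probability, the lower bound forces $R_G\to0$. As $R_G\ge K/(d+K)$, this gives $K/d\to0$, and then $Kp/d^2\to0$. Thus $nK/d^2=K/d+Kp/d^2\to0$. \qed

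\end{document}
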